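\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\hI}{\widehat I}
\newcommand{\sI}{I^{\sharp}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{\bfseries A sharp precision bound for gravitational transseries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee recently proposed that, above the black hole threshold, a large $N$ transseries fixes a partition function only up to $e^{-N^2\hI}$, the least term of its D-brane instanton sums. We show that an approximation reaching this precision on an open set of complex temperatures or chemical potentials can be upgraded by an explicit contour integral. The best attainable exponent is the least plurisuperharmonic majorant $\sI$ of $\hI$, and we prove matching upper and lower bounds. For an instanton family with arbitrary open string corrections, $\sI>\hI$ unless the optimal truncation order is independent of the parameters. At annulus order the optimal resummation is a Mordell integral, and holomorphy fixes the coefficient of the black hole saddle. If the truncation estimate extends to the wall where the instanton sum stops diverging, the resummation is exact at finite $N$. We evaluate $\sI$ for the giant graviton data of the $\frac1{16}$-BPS index at equal charges, and we find that an order one ambiguity, as suggested by the double cone, requires a brane of constant imaginary action.
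\end{abstract}

\tableofcontents

\section{Introduction}

Let $Z_N$ be the partition function of a holographic gauge theory of rank $N$. The bulk supplies a formal sum over gravitational saddles $M$ and D-brane instantons $\alpha$,
\be \label{eq: grav}
Z_N^{\rm grav}=\sum_M e^{-N^2I_M}\sum_\alpha e^{-NA_{M,\alpha}}\,\Phi_{M,\alpha}(1/N),
\ee
where the $\Phi_{M,\alpha}$ are perturbative series. How small can the error be when $Z_N$ is reconstructed from this gravitational transseries? The question matters because the part of $Z_N$ that cannot be reconstructed is where an erratic dependence on $N$ would have to reside \cite{SW,Liu,KFW}.

An answer was proposed by Lee \cite{Lee}. He argued that in the black hole phase some instanton sums diverge like $\sum_\ell e^{-\ell NA-\ell^2\gamma}$ with $\re\gamma<0$, and showed that \'Ecalle's accelero-summation of such a sum runs into a natural boundary. He then proposed that a resummation $\overline{Z_N^{\rm grav}}$ must obey
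\be \label{eq: Lee}
\big|Z_N-\overline{Z_N^{\rm grav}}\big|\gtrsim e^{-N^2\hI},\qquad \hI=\frac{(\re A)^2}{4|\re\gamma|},
\ee
with a generalization to higher open string orders. This scale is the least term of the sum. Pioline and Vandoren \cite{PV} had earlier associated it with an inherent ambiguity of D-instanton series.

In this work we determine the sharp bound, and it differs from \eqref{eq: Lee}. Two facts are responsible.

The first is that, for each integer $N$, $Z_N$ is holomorphic in the inverse temperature and chemical potentials, which we call $\mu$. An ambiguity $f_N$ in its reconstruction is therefore holomorphic, and $\log|f_N|$ at a point is at most its average over a surrounding circle.

The second is that $\hI(\mu)$ is a maximum of harmonic functions, so its circle averages exceed its central value. An ambiguity smaller than the least term on a circle is then exponentially smaller than the least term at the center.

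Our main result is that the attainable precision on a parameter domain $\Omega$ is
\be \label{eq: main}
e^{-N^2\sI},\qquad \sI=\text{the least plurisuperharmonic function on $\Omega$ with }\sI\geq\hI .
\ee
An explicit linear resummation achieves every exponent below $\sI$, and no method can guarantee an exponent above it. No continuation to non-integer $N$ is needed.

The one hypothesis is that the precision in \eqref{eq: Lee} is actually reached on $\Omega$, for instance by optimal truncation. We construct functions satisfying it for general instanton data, but we do not prove it for an interacting gauge theory. Without it, our result is an alternative: when $\sI>\hI$, the precision \eqref{eq: Lee} either cannot be reached on $\Omega$ or can be exceeded. The natural boundary of \cite{Lee} is not in question. It obstructs one particular Laplace integral, which we do not use.

Our tools have a history. Weighted Cauchy formulas go back to Carleman, Goluzin and Krylov \cite{Aizenberg}, and are known to solve optimal recovery problems on a disk \cite{Akopyan}; see \cite{CD} for optimal reconstruction in resurgence. The potential theory is due to Poletsky, Ohsawa, Takegoshi and Demailly \cite{Poletsky,OT,Demailly}. Passing the least term is the aim of hyperasymptotics \cite{BH}. Series with gaussian growth can be summed by $q$-Borel methods \cite{Zhang,PV}, and Joshi and Olde Daalhuis \cite{JOD} re-expanded their remainders for solutions of $q$-difference equations. Those methods start from an equation or from a continued Borel transform. What is new here is the exact precision exponent when only a truncation estimate is available, and its consequences for \eqref{eq: grav}.

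In Section \ref{sec: resum}, we introduce the resummation.

In Section \ref{sec: bound}, we prove that it is optimal, compare $\sI$ with $\hI$, and solve the annulus case.

In Section \ref{sec: index}, we turn to the $\frac1{16}$-BPS index.

In Section \ref{sec: general}, we give a remainder formula beyond the annulus.

In Section \ref{sec: generic}, we consider thermal partition functions and the double cone. Some open problems are collected in the Discussion.

\section{Resummation in the complex parameters}
\label{sec: resum}

\subsection{Basic notions}
\label{subsec: basic}

Let $\mu$ range over a bounded pseudoconvex domain $\Omega\subset\mathbb C^d$. Any bounded domain in $\mathbb C$ and any bounded convex domain in $\mathbb C^d$ qualifies.

We take the instanton data from \cite{Lee}. A stack of $\ell$ branes contributes $e^{-N^2F_0(\ell/N;\mu)}$ at genus zero, where
\be
F_0(x;\mu)=Ax+\gamma x^2+\sum_{b\geq3}F_{0,b}\,x^b
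\ee
is holomorphic in $\mu$. Primes on $F_0$ denote $x$-derivatives. The least term is $e^{-N^2\hI}$, with
\be \label{eq: Ihat}
\hI(\mu)=\max_{x\in X}\re F_0(x;\mu)=\re F_0(x_*(\mu);\mu).
\ee
Here $X$ is a fixed real interval. In the annulus case $F_{0,b\geq3}=0$ we take $X=\mathbb R$, which gives $x_*=\re A/(2|\re\gamma|)$ and reproduces \eqref{eq: Lee}. With several families, $\hI$ is the minimum of their exponents. Until Section \ref{subsec: strict}, we use only that $\hI:\Omega\to\mathbb R$ is locally Lipschitz.

Let $T_N(\mu)$ be any locally bounded Borel function computed from the transseries. The example to keep in mind is \eqref{eq: grav} with the perturbative series summed and each divergent instanton sum cut at its least term. This function is not holomorphic, since it jumps whenever a cutoff changes.

We call a sequence of holomorphic functions $Z_N$ on $\Omega$ \emph{admissible} if, for every compact subset of $\Omega$ and every $\epsilon>0$,
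\be \label{eq: adm}
|Z_N(\mu)-T_N(\mu)|\leq e^{-N^2(\hI(\mu)-\epsilon)}
\ee
on that subset for all large $N$. Admissibility of the exact partition function means that $T_N$ reaches the precision proposed in \cite{Lee}.

\subsubsection*{The majorant}

A function $v:\Omega\to(-\infty,+\infty]$ is plurisuperharmonic if it is lower semicontinuous and superharmonic on complex lines. We allow $v\equiv+\infty$. An example is $-\log|f|$ with $f$ holomorphic. We need two elementary properties: $v$ is constant if it attains its minimum, and $v\equiv+\infty$ if it is infinite on an open set.

An analytic disk centered at $\mu_0$ is a map $\varphi$ into $\Omega$, holomorphic near $\{|w|\leq1\}$, with $\varphi(0)=\mu_0$. Define
\be \label{eq: sharp}
\langle\hI\rangle_\varphi=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\hI(\varphi(e^{i\theta})),\qquad
\sI(\mu_0)=\sup_{\varphi(0)=\mu_0}\langle\hI\rangle_\varphi .
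\ee
We will use two published theorems.
\begin{enumerate}
\item (Poletsky \cite{Poletsky}; see \cite[Theorem 1.1]{DF}.) For continuous $\hI$, the function $\sI$ in \eqref{eq: sharp} is plurisuperharmonic, and it is the least such function that is $\geq\hI$.
\item (Ohsawa--Takegoshi \cite{OT}, in the form used in \cite{Demailly}.) There is a constant $C_\Omega$ with the following property. If $v$ is plurisuperharmonic and $v(\mu_0)<\infty$, some holomorphic $f$ on $\Omega$ satisfies
\be \label{eq: OT}
f(\mu_0)=e^{-v(\mu_0)},\qquad \int_\Omega|f|^2e^{2v}\leq C_\Omega .
\ee
\end{enumerate}

\subsection{Weighted Cauchy resummation}
\label{subsec: cauchy}

Fix a disk $\varphi$ centered at $\mu_0$. The plain average of $T_N$ over its boundary approximates $Z_N(\mu_0)$, but the error is governed by the worst point of the circle. We equalize the errors with a holomorphic weight. Let
\be
H(w)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\frac{e^{i\theta}+w}{e^{i\theta}-w}\,\hI(\varphi(e^{i\theta})),\qquad |w|<1 .
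\ee
The boundary data are Lipschitz, so $H$ extends continuously to $|w|=1$. There $\re H=\hI\circ\varphi$, while $H(0)=\langle\hI\rangle_\varphi$. Our resummation is
\be \label{eq: resum}
\mathcal S_\varphi T_N=\oint_{|w|=1}\frac{dw}{2\pi i\,w}\;e^{N^2(H(w)-H(0))}\;T_N(\varphi(w)).
\ee
Every ingredient is determined by the transseries and the choice of disk.

If $Z_N$ is holomorphic, Cauchy's formula gives $\mathcal S_\varphi Z_N=Z_N(\mu_0)$. Subtracting and taking absolute values, we find at every $N$
\be \label{eq: error}
|Z_N(\mu_0)-\mathcal S_\varphi T_N|\leq e^{-N^2\langle\hI\rangle_\varphi}\sup_{\varphi(\{|w|=1\})}\Big(e^{N^2\hI}\,|Z_N-T_N|\Big).
\ee
For an admissible sequence, the supremum is at most $e^{\epsilon N^2}$ for large $N$. \emph{The resummation replaces the exponent $\hI(\mu_0)$ by its average over the boundary of the disk.}

\subsubsection*{A linear example}

Take $A=A_0+\mu$, constant $\gamma$, and $\varphi(w)=rw$. Since $(\re\mu)^2=\frac12\re\mu^2+\frac12|\mu|^2$, we have
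\be
H(w)=\frac{(\re A_0)^2+2rw\re A_0+\frac12r^2w^2+\frac12r^2}{4|\re\gamma|}.
\ee
The weight is a gaussian, and the exponent improves from $\hI(0)$ to $\hI(0)+r^2/(8|\re\gamma|)$.

\section{The sharp precision bound}
\label{sec: bound}

\subsection{Invisible terms and optimality}
\label{subsec: optimal}

To show that \eqref{eq: resum} is optimal, we construct a term that the transseries cannot detect. Suppose $\sI(\mu_0)<\infty$. Apply \eqref{eq: OT} with $v=N^2\sI$ and multiply the result by $e^{-N}$. As $\sI\geq\hI$, we obtain holomorphic functions with
\be \label{eq: fN}
f_N(\mu_0)=e^{-N^2\sI(\mu_0)-N},\qquad \int_\Omega|f_N|^2e^{2N^2\hI}\leq C_\Omega\,e^{-2N}.
\ee
Let $\mu$ lie in a compact subset of $\Omega$. On the ball of radius $N^{-2}$ about $\mu$, the function $N^2\hI$ varies by a bounded amount. Since $|f_N(\mu)|^2$ is at most the mean of $|f_N|^2$ over this ball,
\be
|f_N(\mu)|\leq C\,N^{2d}e^{-N}e^{-N^2\hI(\mu)}
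\ee
for large $N$, where $C$ depends only on $\Omega$, $\hI$ and the compact set. Thus $f_N$ is eventually smaller than the least term throughout that set.

If $Z_N$ is admissible, then so is $Z_N\pm f_N$, with the sign chosen freely for each $N$. Any number differs from one of $Z_N(\mu_0)\pm f_N(\mu_0)$ by at least $|f_N(\mu_0)|$. Together with \eqref{eq: sharp} and \eqref{eq: error}, this proves our main result.

\paragraph{Theorem 1 (sharp precision bound).} \emph{Suppose that an admissible sequence exists, and let $\mu_0\in\Omega$.}
\begin{enumerate}
\item[(a)] \emph{For every $J<\sI(\mu_0)$ there is a disk $\varphi$, independent of $N$, such that every admissible sequence obeys, for all large $N$,}
\be
|Z_N(\mu_0)-\mathcal S_\varphi T_N|\leq e^{-N^2J}.
\ee
\item[(b)] \emph{If $\sI(\mu_0)<\infty$, then for any numbers $\overline Z_N$, however computed, some admissible sequence obeys, for all $N$,}
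\be
|Z_N(\mu_0)-\overline Z_N|\geq e^{-N^2\sI(\mu_0)-N}.
\ee
\end{enumerate}

By (a), any two admissible sequences satisfy
\be \label{eq: unique}
|Z_N(\mu_0)-Z_N'(\mu_0)|\leq e^{-N^2J}\qquad\text{for every $J<\sI(\mu_0)$ and large $N$}.
\ee
So every holomorphic resummation that obeys \eqref{eq: adm} is automatically optimal.

The result is stable under weakening the hypothesis. If \eqref{eq: adm} holds only with $\kappa\hI-\eta$ in place of $\hI$, where $\kappa>0$, then the theorem holds with $\kappa\sI-\eta$. Part (b) is a statement about holomorphic functions on $\Omega$. Further input, such as data outside $\Omega$ or integrality of degeneracies, could only reduce the ambiguity.

\subsection{Comparison with the least term}
\label{subsec: strict}

From \eqref{eq: sharp} we have $\hI(\mu_0)\leq\sI(\mu_0)\leq\sup_\Omega\hI$. The exponent of \cite{Lee} is therefore the limit of the sharp one as $\Omega$ shrinks to a point. We now ask when the two can agree on a domain of nonzero size.

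Let $U\subset\Omega$ be a connected open set on which $\hI$ is given by a single family, as in \eqref{eq: Ihat}. Suppose that $\sI(\mu_0)=\hI(\mu_0)$ at some $\mu_0\in U$, and put $x_0=x_*(\mu_0)$. On $U$,
\be \label{eq: chain}
\re F_0(x_0;\mu)\leq\hI(\mu)\leq\sI(\mu).
\ee
The difference of the outer terms is plurisuperharmonic, nonnegative, and zero at $\mu_0$. It therefore vanishes on $U$. Both inequalities in \eqref{eq: chain} are then equalities, so $x_0$ is a maximizer at every point of $U$.

To quantify the gain, restrict $\mu$ to a complex line and suppose that $x_*(\mu)$ is a smooth interior maximum with $\re F_0''<0$. Differentiating $\re F_0'(x_*;\mu)=0$ and \eqref{eq: Ihat} gives
\be \label{eq: dx}
\partial_\mu x_*=\frac{\partial_\mu F_0'}{2|\re F_0''|},\qquad \partial_\mu\hI=\tfrac12\,\partial_\mu F_0 ,
\ee
where derivatives on the right are taken at fixed $x$. The second expression depends on $\bar\mu$ only through $x_*$, so $\partial_{\bar\mu}\partial_\mu\hI=\frac12\partial_\mu F_0'\,\partial_{\bar\mu}x_*$. The mean of $\hI$ over a circle of radius $r$ is $\hI+r^2\partial_{\bar\mu}\partial_\mu\hI+O(r^4)$. We have shown the following.

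\paragraph{Theorem 2 (strict improvement).} \emph{Let $\hI$ have the form \eqref{eq: Ihat} on a connected open set $U$, with arbitrary $F_{0,b}$. Unless one value of $x$ is optimal throughout $U$, we have $\sI>\hI$ at every point of $U$. At a smooth nondegenerate interior maximum, for small $r$,}
\be \label{eq: gain}
\sI\geq\hI+\frac{|\partial_\mu F_0'(x_*)|^2}{4|\re F_0''(x_*)|}\,r^2+O(r^4).
\ee

\subsection{The annulus case}
\label{subsec: annulus}

Let $A$ and $\gamma$ be holomorphic on $\Omega$, with $\re\gamma<0$. This is the case in which \cite{Lee} establishes the natural boundary. The sectors on thermal AdS and on the black hole are
\be \label{eq: sectors}
a_\ell=e^{-\ell NA-\ell^2\gamma},\qquad
\tilde a_k=i\sqrt{\frac{\pi}{-\gamma}}\;e^{-N^2I-kN\tilde A-k^2\tilde\gamma},
\ee
with the data $I=-A^2/4\gamma$, $\tilde A=i\pi A/\gamma$, $\tilde\gamma=\pi^2/\gamma$ of \cite{Lee}. Write $A=-2\gamma x_*+2\pi i\tilde x_*$, which defines a real $\tilde x_*$. Completing squares,
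\be \label{eq: moduli}
|a_\ell|=e^{-N^2\hI+|\re\gamma|(\ell-Nx_*)^2},\qquad
|\tilde a_k|=\sqrt{\frac{\pi}{|\gamma|}}\;e^{-N^2\hI+|\re\tilde\gamma|(k-N\tilde x_*)^2}.
\ee
We truncate both sums at their least terms:\footnote{A sum $\sum_{\ell=m}^{n-1}$ with $n<m$ means $-\sum_{\ell=n}^{m-1}$. The black hole contributes and dominates when $\pi\tilde x_*>|\gamma|x_*>0$, and there both cutoffs are positive at large $N$.}
\be \label{eq: TN}
T_N=\sum_{\ell=0}^{L-1}a_\ell+\sum_{k=0}^{K-1}\tilde a_k,\qquad
L=\lceil Nx_*\rceil,\quad K=\Big\lceil\frac{\im\big(NA+(2L-1)\gamma\big)}{2\pi}\Big\rceil .
\ee
Here $K=N\tilde x_*+O(1)$. Bounded shifts of the cutoffs do not affect admissibility.

\subsubsection*{Resummation at fixed parameters}

For any integers $L,K$, consider the Mordell integral \cite{Mordell}
\be
R_{L,K}=\int_{L-\frac12-i\infty}^{L-\frac12+i\infty}\frac{e^{-NAz-\gamma z^2+2\pi iKz}}{1-e^{2\pi iz}}\,dz,\qquad M_N\equiv R_{0,0}.
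\ee
It converges because $\re\gamma<0$, and it is holomorphic in $\mu$. Moving the contour one unit to the right crosses the pole at $z=L$. In $R_{L,K}-R_{L,K+1}$ the denominator cancels, leaving a gaussian integral. Hence
\be \label{eq: rec}
R_{L,K}=a_L+R_{L+1,K}=\tilde a_K+R_{L,K+1}.
\ee
Iterating, we get $M_N=T_N+R_{L,K}$ at the cutoffs \eqref{eq: TN}.\footnote{The relations \eqref{eq: rec} are classical \cite{Mordell}. Up to changes of variable, the same integral is the $q$-Borel sum of the partial theta series \cite{Zhang} and the $q$-hyperterminant of \cite{JOD}.}

Put $c=L-\frac12$, $z=c+it$ and $b=NA+2\gamma c-2\pi iK$. Then
\be \label{eq: remainder}
R_{L,K}=i(-1)^Ke^{-NAc-\gamma c^2}\,h(b),\qquad h(b)=\int_{-\infty}^{\infty}\frac{e^{\gamma t^2-ibt}}{1+e^{-2\pi t}}\,dt .
\ee
Our cutoffs place $b$ in the rectangle $|\re b|\leq|\re\gamma|$, $-2\pi<\im b\leq0$. There $|e^{-ibt}|\leq1+e^{-2\pi t}$, so $|h(b)|\leq\sqrt{\pi/|\re\gamma|}$. Using \eqref{eq: moduli} at $\ell=c$ and $\re b=2|\re\gamma|(Nx_*-c)$, we find for every $N$
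\be \label{eq: Mbound}
|M_N-T_N|=e^{\frac{(\re b)^2}{4|\re\gamma|}}\,|h(b)|\,e^{-N^2\hI}\leq\sqrt{\frac{\pi}{|\re\gamma|}}\;e^{|\re\gamma|/4}\,e^{-N^2\hI}.
\ee
Thus $M_N$ is admissible, and by \eqref{eq: unique} it is an optimal resummation. Its value at $\mu$ uses only $A(\mu)$ and $\gamma(\mu)$, the same data that enter \eqref{eq: Lee}.

The truncation error really is of size $e^{-N^2\hI}$. The rectangle is a fundamental domain of the lattice $2\gamma\mathbb Z+2\pi i\mathbb Z$, and $b\equiv NA+\gamma$ modulo this lattice. If $1,x_*,\tilde x_*$ are rationally independent, Weyl's theorem shows that $b$ equidistributes in the rectangle as $N$ varies. The entire function $h$ is not identically zero, so it has finitely many zeros there. Hence $e^{N^2\hI}|R_{L,K}|$ has a limiting distribution with no mass at zero. \emph{The term at the scale $e^{-N^2\hI}$ fluctuates with $N$, but it is computed by \eqref{eq: remainder}.}

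\subsubsection*{Exactness at finite $N$}

Let $d=1$. We say that $\Omega$ \emph{reaches the wall} at $\mu_1\in\partial\Omega$ if $A$ and $\gamma$ are holomorphic near $\mu_1$, with
\be
\re\gamma(\mu_1)=0,\qquad \partial_\mu\gamma(\mu_1)\neq0,\qquad \re A(\mu_1)\neq0,
\ee
and if $\Omega$ contains all nearby points with $\re\gamma<0$. In the coordinate $\lambda=\gamma(\mu_1)-\gamma$, these points include a half-disk with $\re\lambda>0$, on which $\hI\geq c_1/\re\lambda$ for some $c_1>0$.

Let $v$ be superharmonic on the half-disk, with $v\geq c_2/\re\lambda-C$ and $c_2>0$. For small $\lambda_0$ and $r<\re\lambda_0$,
\be
v(\lambda_0)+C\geq\int_0^{2\pi}\frac{d\theta}{2\pi}\,\frac{c_2}{\re\lambda_0+r\cos\theta}=\frac{c_2}{\sqrt{(\re\lambda_0)^2-r^2}}.
\ee
Letting $r\to\re\lambda_0$ shows that $v$ is infinite on an open set. Taking $v=\sI$ gives $\sI\equiv+\infty$.

Now fix $N$, and let a holomorphic $Z$ obey $|Z-T_N|\leq Ce^{-\epsilon\hI}$ on the half-disk, for some $C,\epsilon>0$. The prefactor in \eqref{eq: Mbound} grows only as $(\re\lambda)^{-1/2}$. The same argument therefore applies to $v=-\log|Z-M_N|$, and it gives $Z=M_N$ on $\Omega$.

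\subsubsection*{The coefficient of the black hole}

One might have put a constant $\nu$ in front of the second sum in \eqref{eq: TN}. We show that, if $x_*$ is not constant, only $\nu=1$ allows an admissible sequence. If $Z_N^{(\nu)}$ were admissible for some $\nu\neq1$, then $Z_N=(Z_N^{(\nu)}-\nu M_N)/(1-\nu)$ would be admissible for $\nu=0$. It suffices to exclude that case.

Restrict to a complex line through a point $\mu_0$ with $\partial_\mu x_*\neq0$. Put $g=|\re\gamma(\mu_0)|$ and
\be
w=NA+2\ell_0\gamma-2\pi ik_0,\qquad \ell_0=\lceil Nx_*(\mu_0)\rceil,\quad k_0=\lceil N\tilde x_*(\mu_0)\rceil .
\ee
By \eqref{eq: dx}, $w/N$ converges to a function with a simple zero at $\mu_0$. So for a small fixed $r$ and large $N$, we may use $w$ as a coordinate on $|w|\leq2rN$, with $|\re\gamma|\leq\frac32g$ there.

Let $n=\lfloor rN/16g\rfloor$. For $|m|\leq n$, the holomorphic functions $E_m=(Z_N-\sum_{\ell=0}^{\ell_0+m-1}a_\ell)/a_{\ell_0}$ satisfy
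\be \label{eq: Em}
E_m-E_{m+1}=e^{-mw-m^2\gamma},\qquad |E_m|\leq e^{o(N^2)}\,\big|e^{-mw-m^2\gamma}\big| .
\ee
The inequality follows from \eqref{eq: adm} and \eqref{eq: moduli}. Indeed, $e^{-N^2\hI}$ and the $O(N)$ terms between the cutoffs $L$ and $\ell_0+m$ are all at most $|a_{\ell_0+m}|$.

Consider the rectangle $|\re w|\leq2gn$, $|\im w|\leq rN$, and let $\Gamma_m$ be its vertical segment $\re w=2gm$. Direct substitution gives
\be \label{eq: test}
\big|e^{w^2/16g-mw-m^2\gamma}\big|\leq
\begin{cases}
e^{-gm^2/4-(\im w)^2/16g}&\text{on }\Gamma_m,\\
e^{-r^2N^2/32g}&\text{on the horizontal sides.}
\end{cases}
\ee
Set $Q_m=\int_{\Gamma_m}e^{w^2/16g}E_m\,dw$. By \eqref{eq: Em} and \eqref{eq: test}, $Q_{\pm n}\to0$. By Cauchy's theorem,
\be
Q_m-Q_{m+1}=\int_{\Gamma_m}e^{w^2/16g-mw-m^2\gamma}\,dw
\ee
up to horizontal pieces that are exponentially small in $N^2$. Now sum over $-n\leq m<n$. At fixed $w$ we have $\gamma\to\gamma(\mu_0)$, and \eqref{eq: test} justifies dominated convergence. We obtain
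\be
0=4i\sqrt{\pi g}\,\sum_{m\in\mathbb Z}e^{-m^2(4g+\gamma(\mu_0))}.
\ee
Since $\re(4g+\gamma(\mu_0))=3g>0$, this theta constant is nonzero by Jacobi's product formula. This is a contradiction. We summarize the subsection as follows.

\paragraph{Theorem 3 (annulus case).} \emph{Let $T_N$ be given by \eqref{eq: TN}.}
\begin{enumerate}
\item[(a)] \emph{$M_N$ is admissible. Every admissible sequence obeys $|Z_N(\mu)-M_N(\mu)|\leq e^{-N^2J}$ for each $J<\sI(\mu)$ and large $N$.}
\item[(b)] \emph{If $\Omega$ reaches the wall, then $\sI\equiv+\infty$. For each fixed $N$, $M_N$ is then the only holomorphic function that is within $Ce^{-\epsilon\hI}$ of $T_N$ near $\mu_1$, for some $C,\epsilon>0$.}
\item[(c)] \emph{If $x_*$ is not constant, no admissible sequence exists when the black hole sum is omitted, or multiplied by any constant other than $1$.}
\end{enumerate}

\section{The $\frac1{16}$-BPS index}
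\label{sec: index}

\subsection{Preliminaries}

The index of $U(N)$ $\mathcal N=4$ super Yang-Mills depends on fugacities $y_i=e^{2\pi i\Delta_i}$, $p=e^{2\pi i\sigma}$, $q=e^{2\pi i\tau}$ of modulus less than one, with $\sigma+\tau-\sum_{i=1}^3\Delta_i=\pm1$. Its giant graviton expansion is \cite{Imamura,GL}
\be \label{eq: GGE}
Z_N=Z_\infty\sum_{k_1,k_2,k_3\geq0}y_1^{k_1N}y_2^{k_2N}y_3^{k_3N}\,\widehat Z_{\mathbf k}.
\ee
Along a ray $\mathbf k=\ell\mathbf n$, the data used in \cite{Lee} are
\be \label{eq: data}
A_{\mathbf n}=-2\pi i\,\mathbf n\cdot\mathbf\Delta,\qquad
\gamma_{\mathbf n}=\frac{\pi^2(\mathbf n\cdot\mathbf\Delta)^2}{I_{\rm BH}},\qquad
I_{\rm BH}=i\pi\frac{\Delta_1\Delta_2\Delta_3}{\sigma\tau},
\ee
and $\hI$ is the minimum of $\hI_{\mathbf n}$ over all rays with $\re\gamma_{\mathbf n}<0$.

In the black hole phase only three rays matter. With $u_{\mathbf n}=\re(\mathbf n\cdot\mathbf\Delta)/\im(\mathbf n\cdot\mathbf\Delta)$, we have
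\be
\frac1{\hI_{\mathbf n}}=-\re\frac{(u_{\mathbf n}+i)^2}{I_{\rm BH}},
\ee
and the right side is positive exactly when $\re\gamma_{\mathbf n}<0$. For $\re I_{\rm BH}<0$ it is a convex function of $u_{\mathbf n}$. Since $u_{\mathbf n}$ is a convex combination of its values on the three single stacks, the minimum of $\hI_{\mathbf n}$ is attained on a single stack.

Varying $\sigma-\tau$ at fixed $\Delta_i$ changes $\re\gamma_{\mathbf n}$ and leaves $\re A_{\mathbf n}>0$ fixed, so $x_*$ is not locally constant. By Theorem 2, \emph{$\sI>\hI$ wherever one stack alone attains the minimum, however small $\Omega$ is.}

\subsection{Sharp bound at equal charges}

Let $\Delta_i=\Delta$ and $\sigma=\tau=(3\Delta\pm1)/2$. All rays now have the same exponent. Per giant,
\be
\re A=2\pi\im\Delta,\qquad \re\gamma=\frac\pi4\Big(9-\frac1{|\Delta|^2}\Big)\im\Delta .
\ee
Thus $\re\gamma<0$ on the upper half-disk $|\Delta|<\frac13$, where
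\be
\hI=2\pi\,j(|\Delta|)\,\im\Delta,\qquad j(r)=\frac{2r^2}{1-9r^2}.
\ee
On a small circle of radius $r$ about $\Delta$, the gain \eqref{eq: gain} is $8\pi r^2\im\Delta/(1-9|\Delta|^2)^3+O(r^4)$.

We can also find $\sI$ exactly. Let $\Omega$ be the upper half-disk $|\Delta|<R$, with $R<\frac13$. The function $2\pi j(R)\im\Delta$ is harmonic, is at least $\hI$ in $\Omega$, and equals $\hI$ on all of $\partial\Omega$. By the minimum principle, it lies below every superharmonic majorant. Therefore
\be \label{eq: index sharp}
\sI=2\pi\,j(R)\,\im\Delta=\frac{j(R)}{j(|\Delta|)}\,\hI ,
\ee
which diverges as $R\to\frac13$. For example, $\Delta=(-3+i)/12$ and $\tau=(1+i)/8$ give $\re I_{\rm BH}=-\pi/3$ and $\hI=5\pi/81$, whereas $R=3/10$ gives $\sI=3\pi/19$.

The invisible term of Section \ref{subsec: optimal} can be taken to be the monomial $y^{\lceil j(R)N^2\rceil}$, with $y=e^{2\pi i\Delta}$. The remaining ambiguity has the size of a single state of charge $j(R)N^2$.

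Equation \eqref{eq: index sharp} is exact for the data \eqref{eq: data}. We do not claim that these data control the true index on the whole half-disk, since other worldvolume saddles may enter. The next argument does not depend on them.

\subsection{A convergent resummation}

Here we assume neither admissibility nor \eqref{eq: data}. Rescale $(y_i,p,q)\to(s^2y_i,s^3p,s^3q)$. We assume only \eqref{eq: GGE} in the form proposed in \cite{Imamura}: an identity of formal power series in $s$, in which the sectors with $k_1+k_2+k_3=n$ are $O(s^{2nN})$.

The index has the representation \cite{KMMR}
\be
Z_N=\int_{U(N)}dU\,\exp\sum_{n\geq1}\frac{f_n}{n}|\Tr U^n|^2,\qquad
f_n=1-\frac{\prod_i(1-y_i^n)}{(1-p^n)(1-q^n)}.
\ee
Choose $\rho>1$ such that the rescaled fugacities have modulus less than one for $|s|\leq\rho$. Then $B=\max_{|s|=\rho}\sum_n|f_n|/n$ is finite and independent of $N$. Since $|\Tr U^n|\leq N$, Cauchy's estimate bounds the coefficient of $s^m$ in $Z_N$ by $e^{N^2B}\rho^{-m}$.

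Let $\overline Z_{N,K}$ be obtained from the sectors of \eqref{eq: GGE} with fewer than $K$ giants, by keeping the powers $s^m$ with $m<2KN$ and then setting $s=1$. The omitted sectors do not contribute to these powers, so
\be \label{eq: convergent}
|Z_N-\overline Z_{N,K}|\leq\frac{\rho}{\rho-1}\,e^{N^2B}\rho^{-2KN}.
\ee
At fixed $N$ this tends to zero as $K\to\infty$, in every phase. With $K=\lceil\kappa N\rceil$ the error exponent is at least $2\kappa\log\rho-B$, which exceeds $\hI$ for a large enough constant $\kappa$. \emph{Order $N$ giant graviton sectors determine the index more precisely than \eqref{eq: Lee} allows.}

It is well known that \eqref{eq: GGE} fixes each Taylor coefficient, and \cite{Lee} distinguishes such a microcanonical evaluation from one at fixed chemical potentials. The elementary estimate \eqref{eq: convergent} shows that the first controls the second. As in \eqref{eq: resum}, the gain comes from the dependence of the sectors on a complex parameter.

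\section{General D-brane instanton data}
\label{sec: general}

Theorems 1 and 2 already allow arbitrary $F_{0,b}$. We now show that their hypothesis can be met for general data, and we extend the remainder formula \eqref{eq: remainder}. The method is the contour argument familiar from the Riemann--Siegel formula.

Work near a point $\mu_0$ where $\hI$ is set by a smooth nondegenerate interior maximum $x_*(\mu)$, and put $x_0=x_*(\mu_0)$. Suppose that, for $\ell/N$ near $x_0$, the full sectors are
\be
a_\ell=e^{-N^2\mathcal F_N(\ell/N;\mu)},
\ee
where $\mathcal F_N$ is holomorphic on a fixed complex neighborhood of $(x_0,\mu_0)$ and converges uniformly to $F_0$. This allows higher genus corrections. Define the real number $\tilde x_*=F_0'(x_*)/2\pi i$, and let $G(x)=F_0(x)-2\pi i\tilde x_*x$.

We have $G'(x_*)=0$, $\re G(x_*)=\hI$ and $\re G''(x_*)<0$. Hence there are $\delta,c_0>0$ such that
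\be \label{eq: descent}
\re G(x_*+it)\geq\hI+c_0t^2,\qquad |t|\leq\delta,
\ee
for $\mu$ in a small ball $U$ about $\mu_0$. By continuity, after shrinking $U$ we also have $\re G\geq\hI$ on the horizontal segments from $x_*\pm i\delta$ to $x_0\pm i\delta$.

Let $\mathcal C_L$ run horizontally from $N(x_0-i\delta)$ to the line $\re z=L-\frac12$, then up that line, and then horizontally to $N(x_0+i\delta)$. Define
\be \label{eq: general R}
R_{L,K}=\int_{\mathcal C_L}\frac{e^{-N^2\mathcal F_N(z/N)+2\pi iKz}}{1-e^{2\pi iz}}\,dz,\qquad
\tilde a_k=\int_{N(x_0-i\delta)}^{N(x_0+i\delta)}e^{-N^2\mathcal F_N(z/N)+2\pi ikz}\,dz .
\ee
The endpoints do not depend on $L$ or $\mu$, so the relations \eqref{eq: rec} hold exactly. The saddle equation for $\tilde a_k$ is $F_0'(x)=2\pi ik/N$. This is the duality relation of \cite{Lee}, so the $\tilde a_k$ are a finite $N$ form of the sectors on the backreacted saddle, for $k/N$ near $\tilde x_*$.

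Take $L=\lceil Nx_*\rceil$ and $K=\lceil N\tilde x_*\rceil$, with values $L_0,K_0$ at $\mu_0$. For large $N$, the denominator in \eqref{eq: general R} has modulus at least $\frac12$ on $\mathcal C_L$. The exponent is $-N^2(G(z/N)+o(1))$, and $z/N$ stays within $1/N$ of a path on which $\re G\geq\hI$. The contour has length $O(N)$. Thus, uniformly on $U$,
\be \label{eq: general bound}
|R_{L,K}|\leq e^{-N^2(\hI-o(1))}.
\ee

Consider a transseries whose optimal truncation on $U$ has the form
\be \label{eq: general T}
T_N=P_N+\sum_{\ell=L_0}^{L-1}a_\ell+\sum_{k=K_0}^{K-1}\tilde a_k .
\ee
Here the holomorphic function $P_N$ collects the sectors below the fixed cutoffs $L_0,K_0$, including the two gravitational saddles. By \eqref{eq: rec}, $T_N+R_{L,K}=P_N+R_{L_0,K_0}$, which is holomorphic. By \eqref{eq: general bound} it is admissible, and \eqref{eq: unique} gives the following.

\paragraph{Theorem 4 (beyond the annulus).} \emph{For the truncation \eqref{eq: general T}, admissible sequences on $U$ exist. With $\sI$ computed on $U$, each of them obeys}
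\be
|Z_N-T_N-R_{L,K}|\leq e^{-N^2J}
\ee
\emph{at every $\mu\in U$, for each $J<\sI(\mu)$ and large $N$.}

\medskip

The correction $R_{L,K}$ uses only the sectors near the least term, at the given $\mu$. It needs no information about $F_0$ at large $x$. The form \eqref{eq: general T} does assume that the duality holds exactly, as in \eqref{eq: general R}. If that is not known, the resummation \eqref{eq: resum} remains available.

\section{Generic situations}
\label{sec: generic}

For thermal partition functions, \cite{Lee} observed that one family with $\re A=0$ at the physical temperature gives $\hI=0$. This matches the order one fluctuation suggested by the double cone \cite{SSS}, and it was asked there whether $\hI=0$ is generic. For the sharp exponent we can answer this at annulus order.

Take finitely many families with $\re\gamma_i<0$ on $\Omega$, so that
\be
\hI=\min_i\frac{(\re A_i)^2}{4|\re\gamma_i|}\geq0 .
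\ee
If $\sI$ vanishes at one point, it attains its minimum there. Then $\sI\equiv0$, and so $\hI\equiv0$. The product of the real analytic functions $\re A_i$ vanishes identically, so one of them does, and that $A_i$ is constant. The converse is immediate. \emph{Thus $\sI$ vanishes somewhere if and only if some $A_i$ is an imaginary constant on $\Omega$.}

An action that is imaginary only at real temperatures does not suffice. For a single family with $\re A(\beta_0)=0$, \eqref{eq: gain} gives
\be
\sI(\beta_0)\geq\frac{|\partial_\beta A|^2}{8|\re\gamma|}\,r^2+O(r^4).
\ee
When $\partial_\beta A\neq0$, the ambiguity is therefore exponentially smaller than the contribution of thermal AdS.

Now write $Z_N=W_N+\delta_N$, where $W_N$ is any admissible resummation. Suppose that $\delta_N(\beta_0)$ is not exponentially small in $N^2$, as the double cone suggests. By \eqref{eq: unique}, there are two possibilities. Either some brane has an imaginary action that is independent of the parameters, or $Z_N$ is not admissible on any complex neighborhood of $\beta_0$. In the second case, $\delta_N$ exceeds the least term by an exponentially large factor at nearby complex parameters, for infinitely many $N$. Its size there is then not set by the least term of the instanton sums.

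\section{Discussion}

We end with some open problems.
\begin{enumerate}
\item Can admissibility be proved for a gauge theory in its black hole phase? By Section \ref{sec: generic}, either answer would constrain the erratic part of $Z_N$.
\item Theorem 3(c) derives the black hole sum from holomorphy and the thermal AdS sum. Does holomorphy fix the coefficients of all saddles when many families are present?
\item How much does part (b) of Theorem 1 change if $Z_N$ is required to have positive integer degeneracies?
\item An imaginary constant action corresponds to a ratio $k/N=A/2\pi i$ on the black hole that does not depend on the temperature. Do such families occur in string theory?
\end{enumerate}

\end{document}
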